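# Rational addition theorems of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden and Buchstaber found the analytic functions $f$ for which $f(x+y)$ is a quotient of two $2\times2$ determinants. We solve the equation
$$f(x+y)=\frac{\sum_{i=1}^n a_i(x)b_i(y)}{\sum_{j=1}^r c_j(x)d_j(y)}$$
for all $n$ and $r$, with no symmetry assumption and with every function unknown. Continuity suffices in place of analyticity. We bound the genus and the differential order of $f$ in terms of $n$ and $r$. Only elliptic functions and their degenerations occur when $\min(n,r)\le3$, and genus two first appears at $n=r=4$. We list all solutions with $n,r\le2$, and we solve the nonrelativistic Lax equation that Braden and Buchstaber left open.

## 1. Introduction

### Previous results

Building on Bruschi and Calogero [BC], Braden and Buchstaber [BB] found the analytic solutions of
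$$\phi_1(x+y)=\frac{\phi_2(x)\phi_3(y)-\phi_3(x)\phi_2(y)}{\phi_4(x)\phi_5(y)-\phi_5(x)\phi_4(y)}.$$
Up to degeneration, $\phi_1=Ce^{\lambda x}\sigma(x-\nu_1)/\sigma(x-\nu_2)$, and the other functions are determined up to symmetries. They also posed the equation
$$\phi_6(x+y)=\phi_1(x+y)\big(\phi_4(x)-\phi_5(y)\big)+\phi_2(x)\phi_3'(y)-\phi_2'(x)\phi_3(y),\tag{L}$$
which arises from nonrelativistic Lax pairs [BB2], and left its general solution open. I know of no later solution.

The following related results are known.

- The case $r=1$ is Levi-Civita's theorem [LC]: $f$ is an exponential polynomial.
- Lundberg [Lu] and Shulman [Sh] studied rational equations of special shape, or under independence hypotheses on the coefficients. I cite these two from memory and do not use them.
- Buchstaber and Krichever [BK] solved $\sum_{k=0}^M h_k(x+y)\psi_k(x)\psi_k(y)=1$ for $M\le2$, and constructed theta-function solutions for larger $M$.
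- The Weierstrass–Painlevé theory [Pa, BVO] attaches a commutative algebraic group to a closed system of algebraic addition formulas. Barsotti [Ba, Bo] does the same for a series $\vartheta$ such that $\vartheta(x+y)\vartheta(x-y)$ has finite rank.

### Notation

Let $\mathcal M$ be the field of meromorphic germs at $0\in\mathbb C$. A *kernel* is a finite sum $\sum a_i(x)b_i(y)$, that is, an element of $\mathcal M\otimes_{\mathbb C}\mathcal M$. Its *rank* is the least possible number of terms. A *law* for $f\neq0$ is a pair of kernels with
$$f(x+y)=\frac{N(x,y)}{D(x,y)},\qquad N=\sum_{i=1}^n a_i(x)b_i(y),\quad D=\sum_{j=1}^r c_j(x)d_j(y),\tag{1}$$
where $n$ and $r$ are the ranks. A *gauge change* multiplies $N$ and $D$ by a nonzero product $p(x)q(y)$.

Let $G$ be a connected commutative complex algebraic group, with addition $m$. Let $\gamma:\mathbb C\to G$ be a holomorphic homomorphism with Zariski-dense image. Then $F\mapsto F\circ\gamma$ identifies $\mathbb C(G)$ with a field $K$ of meromorphic functions on $\mathbb C$, closed under translation and differentiation.

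We call the functions $F\circ\gamma$ *quasi-abelian*. Classically, they are expressed through exponential polynomials, Riemann theta functions and their derivatives. Finitely many of them lie in a common $K$, as one sees by taking a Zariski closure in a product of groups. So they form a field $\mathcal Q$. The *genus* $g$ is the dimension of the largest abelian variety quotient of $G$.

An exponential polynomial has *order* $k$ if its translates span a $k$-dimensional space. The letter $\sigma$ denotes a Weierstrass sigma function or one of the *degenerate* functions $\sinh\kappa x$ and $x$. Its zero set is $\Lambda$. We write $\partial=\partial_x-\partial_y$.

### Results

**Theorem 1 (general solution).**

(a) A nonzero $f\in\mathcal M$ has a law if and only if it is quasi-abelian, $f=F\circ\gamma$. One can arrange that $F$ has no nonzero period in $G$. Then $(G,\gamma,F)$ is unique and $K=\mathbb C(f,f',f'',\dots)$. Fix this choice, and let $Z$ and $P$ be the zero and polar divisors of $F$.

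(b) Call a law *algebraic* if $N,D\in K\otimes K$. The algebraic laws are given by any nonzero $D\in K\otimes K$ vanishing on $m^*P$ (with multiplicities), and $N=D\cdot m^*F$. The laws for $f$ are exactly the nonzero finite sums
$$(N,D)=\sum_k p_k(x)q_k(y)\,(N_k,D_k),\qquad p_k,q_k\in\mathcal M,$$
with $(N_k,D_k)$ algebraic laws. These can be chosen with ranks at most $n$ and $r$.

(c) If $r$ is the least possible for $f$, then the law is algebraic after a gauge change.

(d) Suppose (1) holds on a product $I\times J$ of open real intervals, all the functions are continuous, and $D$ has no zero. Then $f$ is the restriction of a quasi-abelian function, and the decomposition in (b) holds with continuous $p_k,q_k$.

By (a), $\dim G$ is the least order of an autonomous algebraic differential equation satisfied by $f$.

**Theorem 2 (rank bounds).** In (1), always $\dim G\le n+r-1$. If $f$ is not a quotient of exponential polynomials, then $g\ge1$ and
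$$2g\le\min(n,r),\qquad \dim G\le\lfloor n/2\rfloor+\lfloor r/2\rfloor+1-g.$$
Among laws of ranks at most $n$ and $r$, the bound $n+r-1$ is always attained. The last bound is attained with $g=1$ for all $n,r\ge2$, and with $g=2$ for $n=r=4$.

**Theorem 3 (rank two).** Up to gauge changes and $(f,N,D)\mapsto(1/f,D,N)$, the solutions of (1) with $n,r\le2$ are the following, with $N=f(x+y)D$.

1. $f=Ce^{\lambda x}$, and $D$ is any kernel of rank 1 or 2.
2. $f=Q_1/Q_2$ and $D=Q_2(x+y)$, where $Q_1,Q_2$ are exponential polynomials of order at most 2.
3. $f=Ce^{\lambda x}\sigma(x-\nu_1)/\sigma(x-\nu_2)$ and $D=\sigma(x+y-\nu_2)\,\sigma(x-y-\varepsilon)$.
4. $f=Ce^{\lambda x}/\sigma(x-\nu)$ with $\sigma=x$ or $\sinh\kappa x$, and $D=c(x)-c(\nu-y)$. Here $c$ is a rational function of degree 2 in $x$ or $e^{2\kappa x}$ respectively.

In [BB] the denominator vanishes on $x=y$. This excludes family 2, forces $\varepsilon\in\Lambda$ in family 3, and leaves only limits of family 3 in family 4. So we recover their classification.

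**Theorem 4.** Every analytic solution of (L) is degenerate or belongs to one of eight explicit families. The full list is in Section 7.

Theorem 1(a) follows the Weierstrass–Painlevé–Barsotti approach, and I claim no novelty for its method. To my knowledge, Theorem 1(b)–(d), Theorem 2, the complete list in Theorem 3, and Theorem 4 are new. I do not know whether $2g\le\min(n,r)$ is sharp for $g\ge3$.

## 2. Standard facts

**(W)** (Weil [We].) Suppose an irreducible variety carries an associative rational composition law for which $(u,v)\mapsto(u,uv)$ and $(u,v)\mapsto(uv,v)$ are birational. Then it is birational to a connected algebraic group, compatibly with the laws.

Let $G$ be connected and commutative. The next three facts are in [Ro] and [Se].

**(G1)** There is a quotient map $\pi:G\to A$ onto an abelian variety, with kernel $G_{\rm aff}\cong\mathbb G_a^s\times\mathbb G_m^t$. It is Zariski-locally trivial, so $\pi^*:\operatorname{Pic}A\to\operatorname{Pic}G$ is onto.

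**(G2)** There is a connected subgroup $G_{\rm ant}$ such that $G/G_{\rm ant}$ is affine and every regular function on $G$ is $G_{\rm ant}$-invariant. So regular functions pull back under $\gamma$ to exponential polynomials. A regular function without zeros is a constant times a character.

**(G3)** If a line bundle on $A$ has $c_1=0$, the complement of its zero section is a commutative algebraic group extending $A$ by $\mathbb G_m$.

Call the divisors $Y\times G$ and $G\times Y$ *fibral*. The ring $K\otimes K$ consists of the rational functions on $G\times G$ with only fibral poles, since these are the functions regular on $W\times W$ for some dense affine open $W$.

## 3. Proof of Theorem 1(a)–(c)

Put $K_f=\mathbb C(f,f',\dots)\subset\mathcal M$.

**Lemma.** If $\rho:\mathcal M\to K_f$ is $K_f$-linear, then the relation $f(x+y)D=N$ is preserved by applying $\rho\otimes1$, or $1\otimes\rho$, to both $N$ and $D$.

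*Proof.* Clear the poles of the $b_i,d_j$ and expand in powers of $y$. The relation becomes a system of homogeneous linear equations for $a_i,c_j$ with coefficients in $K_f$, and $\rho$ preserves such equations. The other variable is symmetric. ∎

**(a)** If $f=F\circ\gamma$, then $m^*F\in\mathbb C(G\times G)=\operatorname{Frac}(K\otimes K)$, so $f$ has a law.

Conversely, suppose $f$ has a law. Apply the lemma with $\rho(c_1)=1$, and then similarly in $y$. This gives a law in $K_f\otimes K_f$. Expanding $N/D$ in powers of $y$ shows that
$$K_f=\mathbb C(a_1/c_1,\dots,a_n/c_1,\;c_2/c_1,\dots,c_r/c_1).\tag{2}$$

Let $L$ be the field generated by $f(x)$, $f(-x)$ and their derivatives. By (2) it is finitely generated, so $L=\mathbb C(X)$ for a variety $X$. The field $\operatorname{Frac}(L\otimes L)=\mathbb C(X\times X)$ is closed under $\partial_x$ and under sign changes of $x$ and $y$. Hence it contains $k(x\pm y)$ for every $k\in L$.

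The substitution $k\mapsto k(x+y)$ therefore defines a commutative, associative rational law on $X$. The substitution $(x,y)\mapsto(x+y,y)$ is an automorphism of $\mathbb C(X\times X)$, with inverse $(x,y)\mapsto(x-y,y)$. By (W) we may take $X=G$, a connected commutative group.

The inclusion $L\subset\mathcal M$ gives a holomorphic map $\gamma$ from a punctured disc to $G$. It has Zariski-dense image and satisfies $\gamma(x+y)=\gamma(x)+\gamma(y)$. This identity extends $\gamma$ across $0$ and then to $\mathbb C$. So $f=F\circ\gamma$. Dividing $G$ by the period group of $F$ removes the periods.

Now $K_f\subset K$. Suppose the inclusion is strict. Then two distinct embeddings of $K$ into some algebraically closed field $\Omega$ agree on $K_f$. They are generic points $\xi\ne\eta$ of $G(\Omega)$. The law in $K_f\otimes K_f$ shows that $f(\cdot+y)\in K_f$ for small $y\neq0$. Hence $F(\xi+v)=F(\eta+v)$ for a Zariski-dense set of $v$, and $\xi-\eta$ is a nonzero period. This is impossible, because the period group is a trivial closed subgroup defined over $\mathbb C$.

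So $K=K_f$. Two triples without periods are therefore related by a birational map matching the $\gamma$'s. By density it respects addition, so it is an isomorphism of groups.

**(b)** The description of algebraic laws follows from the description of $K\otimes K$ in Section 2. Every nonzero sum of the stated form is clearly a law.

Conversely, choose a $K$-basis $(p_\alpha)$ of $\mathcal M$ containing $1$, with coordinate functionals $\rho_\alpha$. Then
$$(N,D)=\sum_{\alpha,\beta} p_\alpha(x)p_\beta(y)\,(\rho_\alpha\otimes\rho_\beta)(N,D).$$
By the lemma, each pair on the right is zero or an algebraic law. The maps $\rho_\alpha\otimes\rho_\beta$ do not increase rank.

**(c)** Write the vector $c=(c_j)$ as $\sum p_\alpha c^\alpha$ with $c^\alpha\in K^r$. By the lemma, every nonzero $K$-linear combination $c^*$ of the $c^\alpha$ gives a denominator $\sum c_j^*(x)d_j(y)$ for $f$. If two of the $c^\alpha$ were independent, we could arrange $c_r^*=0$, contradicting minimality.

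So $c\in pK^r$ for a single $p$, and likewise $d\in qK^r$. After a gauge change, $D\in K\otimes K$. The decomposition in (b) then has only one nonzero term, so $N\in K\otimes K$. ∎

The same method gives the structure of the solutions of the many-term determinantal equation in the introduction of [BB], for any number of terms.

**Corollary.** Let $h_k\in\mathcal M$, let $T_k$ be kernels, and suppose $\sum_k h_k(x+y)T_k=0$. Then for some $(G,\gamma)$ there are finite decompositions
$$h_k=\sum_\ell s_\ell f_{k\ell},\qquad T_k=\sum_{\alpha,\beta}p_\alpha(x)p_\beta(y)T_{k\alpha\beta},$$
with $s_\ell,p_\alpha\in\mathcal M$, $f_{k\ell}\in K$ and $T_{k\alpha\beta}\in K\otimes K$, such that $\sum_k f_{k\ell}(x+y)T_{k\alpha\beta}=0$ for all $\ell,\alpha,\beta$. Conversely, such identities on $G\times G$ give solutions for arbitrary $s_\ell,p_\alpha$.

*Proof.* Let $(s_\ell)$ be a $\mathcal Q$-basis of the $\mathcal Q$-span of the $h_k$. We claim that the $s_\ell(x+y)$ are independent over $\operatorname{Frac}(\mathcal M\otimes\mathcal M)$. Otherwise take a shortest relation with one coefficient equal to $1$, and apply $\partial$. All the coefficients must be functions of $x+y$. They lie in $\mathcal Q$ by (a), a contradiction.

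Hence $\sum_k f_{k\ell}(x+y)T_k=0$ for each $\ell$. Choose $K$ containing all the $f_{k\ell}$, clear denominators in $K\otimes K$, and apply $\rho_\alpha\otimes\rho_\beta$. The converse is immediate. ∎

## 4. Proof of Theorem 1(d)

**The function $f$ is analytic.** We adapt the classical smoothing argument for one-parameter groups. Put
$$\xi=(a,c):I\to\mathbb C^{n+r},\qquad R(z,y)=\frac{\sum z_ib_i(y)}{\sum z_{n+j}d_j(y)},$$
so that $f(x+y)=R(\xi(x),y)$. Fix open intervals $I_1\subset I$ and $J_1\Subset J$. Let $\Omega\supset\xi(I)$ be the open set of those $z$ for which the denominator has no zero on $\bar J_1$.

Choose a connected, locally closed complex submanifold $X\subset\Omega$ of least dimension that contains $\xi(I_2)$ for some open interval $I_2\subset I_1$. No proper analytic subset $Y\subset X$ contains $\xi(I_2)$. Otherwise, take the last member of $Y\supset\operatorname{Sing}Y\supset\cdots$ that contains $\xi(I_2)$. By continuity, some subinterval maps into one component of its smooth part, contradicting minimality.

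For $\varphi\in C_c^\infty(J_1)$, the function $\Psi_\varphi(z)=\int R(z,y)\varphi(y)\,dy$ is holomorphic on $X$. Choose $\Psi=(\Psi_{\varphi_1},\dots,\Psi_{\varphi_k})$ with $k$ maximal such that the differentials are independent somewhere. By the last paragraph they are independent at some point $\xi(x_1)$ with $x_1\in I_2$.

Near this point every $\Psi_\varphi$ is constant on the fibres of $\Psi$. Hence so is $R(\cdot,y)$ for every $y\in J_1$. All these functions are therefore holomorphic functions of $\Psi$.

The functions $w_i(x)=\Psi_{\varphi_i}(\xi(x))=\int f(x+y)\varphi_i(y)\,dy$ are smooth, and $w_i'=-\Psi_{\varphi_i'}\circ\xi$. So near $x_1$ the vector $w$ solves an autonomous holomorphic differential equation, and is analytic. Thus $f$ is analytic on $x_1+J_1$. Since $I_1$ and $J_1$ were arbitrary, $f$ is analytic on $I+J$.

**The function $f$ has an analytic law.** Translate so that $0\in I\cap J$. Near the origin, write $N$ with the germs $b_i$ independent and $D$ with the germs $d_j$ independent.

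For small real $y$, the row vectors $(f(x+y)d_j(y),-b_i(y))$ are holomorphic in $x$ on a fixed disc. For $x$ in a real interval they annihilate the nonzero vector $(c(x),a(x))$. So all their minors of size $n+r$ vanish identically, and they annihilate a nonzero holomorphic vector $(\tilde c,\tilde a)$.

Independence of the $b_i$ gives $\tilde c\ne0$. Independence of the $d_j$ then shows that the new denominator is a nonzero germ. The same step in $y$ gives an analytic law, so $f\in\mathcal Q$.

**The decomposition.** Fix an algebraic law $(N_0,D_0)$. Equation (1) says $N_0D=D_0N$, which is linear over $K\otimes K$. Functions continuous off a discrete set form a $K$-vector space. Choose $K$-bases from among the $a_i,c_j$ and from among the $b_i,d_j$, and decompose as in (b). ∎

## 5. Proof of Theorem 2

By Theorem 1(b) we may assume that the law is algebraic. The bound $\dim G\le n+r-1$ follows from (2). If $g=0$, then $G$ is affine and $f$ is a quotient of exponential polynomials. So assume $g\ge1$.

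Let $H$ and $H'$ be the identity components of the stabilizers of $P$ and $Z$. Put $k=\dim G/H$. The main point is to prove $2k\le r$.

**Step 1: $H$ is affine.** The function $F$ is regular on every coset of $H$ that misses $P$. By (G2), $H_{\rm ant}$ consists of periods of $F$, so it is trivial. Hence $H\subset G_{\rm aff}$ and $k\ge g$. In particular $P\ne0$, and so $r\ge2$.

**Step 2: $\mathcal O(P)=\pi^*\mathcal L$ with $c_1(\mathcal L)\ne0$.** The bundle $\mathcal L$ exists by (G1). Suppose $c_1(\mathcal L)=0$. By (G3), the complement $\tilde G$ of the zero section in $\pi^*\mathcal L$ is a commutative group extending $G$.

On $\tilde G$ the divisor $P$ becomes principal, so $F$ is a quotient of regular functions. Hence $F$ is invariant under $\tilde G_{\rm ant}$. This subgroup maps onto $A\neq0$, so $F$ has nonzero periods, a contradiction.

**Step 3: the maps $c=(c_j)$ and $d=(d_j)$ from $G$ to $\mathbb P^{r-1}$ have generic rank at least $k$.** Let $u$ be general, and let $t\in\operatorname{Lie}G$ lie in the kernel of the differential of $c$ at $u$. Write $\partial_t$ for the corresponding invariant vector field in the first variable. Then $(\partial_tD/D)(u,v)$ does not depend on $v$.

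Let $Y$ be a component of $P$, with local equation $h$. At general points of $m^{-1}Y$, the function $D$ is $h(u+v)^\mu$ times a unit, with $\mu\ge1$. There
$$\partial_tD/D=\mu\,(\partial_th/h)(u+v)+\text{a regular function}.$$
Since $u$ is general, such points are dense in $\{u\}\times(Y-u)$. So $\partial_t$ is tangent to $Y$. This holds for every component $Y$, so $t\in\operatorname{Lie}H$. The argument for $d$ is the same.

**Step 4: $2k\le r$.** Choose a smooth projective $X$, birational to $G$, on which $c$, $d$ and $\pi$ are morphisms. Let $W$ be a small common dense open set. Let $\Delta$ be the closure in $X\times X$ of the divisor $m^*P|_{W\times W}$. We use complex cohomology.

Up to fibral divisors, $\mathcal O(\Delta)$ is the pullback of $\mathcal L$ under $(u,v)\mapsto\pi(u)+\pi(v)$. Fibral divisors have no Künneth component in $H^1\otimes H^1$. Pulling back $\alpha\wedge\beta\in H^2(A)=\bigwedge^2H^1(A)$ under addition gives the mixed component $\alpha\otimes\beta-\beta\otimes\alpha$. Also $\pi^*$ is injective on $H^1(A)$. So by Step 2, the component
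$$\eta\in H^1(X)\otimes H^1(X)$$
of $[\Delta]$ is nonzero.

Since $D$ vanishes on $m^*P$, the map $c\times d$ sends the support of $\Delta$ into
$$\mathcal I=\Big\{\sum z_jw_j=0\Big\}\subset\mathbb P^{r-1}\times\mathbb P^{r-1}.$$
On $\mathcal I$, the bundle $\mathcal O(-1,0)$ is a subbundle of the kernel of $\mathcal O^r\to\mathcal O(0,1)$. The quotient has rank $r-2$ and total Chern class $(1-h_1)^{-1}(1+h_2)^{-1}$, where $h_1,h_2$ are the hyperplane classes. Therefore $\sum_{i+j=r-1}h_1^i(-h_2)^j=0$ on $\mathcal I$.

Put $l_1=c^*h_1$ and $l_2=d^*h_2$. The projection formula gives
$$[\Delta]\cup\sum_{i+j=r-1}(-1)^j\,l_1^i\otimes l_2^j=0.$$
Taking the component in $H^{2i+1}\otimes H^{2j+1}$ yields
$$\eta\cup(l_1^i\otimes l_2^j)=0\qquad\text{whenever }i+j=r-1.\tag{3}$$

On the other hand, cup product with $l_1^i$ is injective on $H^1(X)$ for $i\le k-1$. By the Hodge decomposition and conjugation, it suffices to check this for a holomorphic 1-form $\alpha\ne0$. Let $\omega$ be a Kähler form, and let $\omega_c$ be the pullback of the Fubini–Study form under $c$. Then
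$$\int_X\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\omega_c^i\wedge\omega^{\dim X-i-1}>0.$$
Indeed, the integrand is nonnegative. It is positive wherever $\alpha\ne0$ and $\omega_c$ has rank at least $i+1$, and this holds generically by Step 3. The same injectivity holds for $l_2$.

If $r\le 2k-1$, we can choose $i,j\le k-1$ in (3), which forces $\eta=0$. Hence $r\ge2k\ge2g$.

**Step 5: the bound on $\dim G$.** Applying Steps 1–4 to $1/f$ gives $H'\subset G_{\rm aff}$ and $2g\le2\dim G/H'\le n$.

Let $S$ be the identity component of $H\cap H'$. On a general coset of $S$, the function $F$ has no zeros or poles, so it is a constant times a character. There are countably many characters, so one character $\chi$ occurs for a Zariski-dense set of cosets. Then $F(u+s)=\chi(s)F(u)$ identically. As $F$ has no periods, $\chi$ is injective and $\dim S\le1$. Therefore
$$2\dim G-\lfloor r/2\rfloor-\lfloor n/2\rfloor\le\dim H+\dim H'\le(\dim G-g)+1,$$
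which is the stated bound.

**Sharpness.** Let the $\lambda_i$ be linearly independent over $\mathbb Q$, and put $t_i=e^{\lambda_ix}$.

*Genus 0.* Take $F=(t_1+\dots+t_n)/(1+t_{n+1}+\dots+t_{n+r-1})$. It has no periods in $\mathbb G_m^{n+r-1}$.

*Genus 1.* Put $n'=\lfloor n/2\rfloor$ and $s=n'+\lfloor r/2\rfloor$. Take distinct $M$-torsion points $\nu_1,\dots,\nu_s$ of an elliptic curve $\mathbb C/\Lambda$. For suitable $\mu_i$, the functions $\epsilon_i=e^{\mu_ix}\sigma(x+\nu_i)/\sigma(x)$ are elliptic for $M\Lambda$. With $t_s=1$, set
$$F=\sum_{i\le n'}t_i\epsilon_i\Big/\sum_{i>n'}t_i\epsilon_i\qquad\text{on }(\mathbb C/M\Lambda)\times\mathbb G_m^{s-1}.$$
A period must fix each $t_i\epsilon_i/\epsilon_s$, and $\epsilon_i/\epsilon_s$ is nonconstant for $i<s$. So the period group is finite, $\dim G=s$ and $g=1$. The identity
$$\sigma(x+y)\sigma(x-y)=\sigma(x)^2\sigma(y)^2\big(\wp(y)-\wp(x)\big)\tag{4}$$
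shows that each $\sigma(x+y+\nu_i)\sigma(x-y)$ has rank 2. This gives a law of ranks at most $n$ and $r$.

*Genus 2.* Let $\theta$ be the Riemann theta function of a simple principally polarized abelian surface. Take $U\ne0$ and $a\in\frac12\mathbb Z^2\setminus\mathbb Z^2$, and put $f=e^x\theta(Ux+a)/\theta(Ux)$. The theta quotient is a nonconstant function on an isogenous simple surface, so $g=2$ and $\dim G=3$. By Riemann's addition formula, $\theta(z+w+b)\theta(z-w)$ has rank at most 4 for every $b$. This gives a law of ranks at most 4. ∎

## 6. Proof of Theorem 3

Families 1 and 2 are clearly solutions. Family 3 is a solution by (4), which holds for degenerate $\sigma$ with $\wp=\sigma^{-2}$. For family 4, write $c=p/q$ with $p,q$ of degree at most 2. Then $(p(s)q(t)-p(t)q(s))/(s-t)$ has degree at most 1 in each variable, so it has rank at most 2.

For the converse, if $P=Z=0$ then (G2) gives family 1. Otherwise we may assume $P\ne0$. By Theorem 1(b), $f$ has no denominator of rank 1. By Theorem 1(c), we may take the law to be algebraic.

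We ignore fibral divisors, and write $\doteq$ for equality up to a factor $p(x)q(y)$. It suffices to determine $N$ and $D$ up to $\doteq$, because a function of $x+y$ of rank 1 is an exponential.

We have $D\doteq c(u)-d(v)$ with $c,d$ nonconstant. The divisor of such a kernel is nonzero and reduced. Write
$$\operatorname{div}D=m^*B+\Gamma,\qquad\operatorname{div}N=m^*B'+\Gamma,$$
where $\Gamma$ has no component of the form $m^*Y$. Then $B\ge P$ and $B'-B=Z-P$. In particular $B\not\le B'$.

For $w\in B$ we have $c(u)=d(w-u)$ identically in $u$. The set of all $w$ with this property is one coset of the period group $S$ of $c$. So $S$ has codimension 1, and $B$ is that coset. The map $\gamma$ identifies $E=G/S$ with some $\mathbb C/\Lambda$. The functions $c,d$ descend to $E$, and $d(y)=c(\nu_2-y)$ for some $\nu_2$.

**Case $\Gamma=0$.** Then $c$ has degree 1 on $E$. So $E$ is rational, and $D\doteq\sigma(x+y-\nu_2)$ with $\sigma$ degenerate. Either $N\doteq1$, or the same argument applies to $N$. This is family 2.

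**Case $\Gamma\ne0$.** Then $N\doteq\tilde c(u)-\tilde d(v)$ has rank 2. The divisor $\Gamma$ is $S\times S$-invariant and dominates both factors, and $\tilde c(u)=\tilde d(v)$ on it. So $\tilde c$ and $\tilde d$ also descend to $E$.

For general $v\in E$, the fibre $\{c=d(v)\}$ consists of the point $\nu_2-v$ and the slice $\Gamma_v$. Both $c$ and $\tilde c$ are constant on $\Gamma_v$. Hence $\delta=[\mathbb C(E):\mathbb C(c,\tilde c)]$ is at least $|\Gamma_v|=\deg c-1$. It also divides $\deg c$.

If $\delta=\deg c$, then $\tilde c$ is constant on the whole fibre, and $B\le B'$, which is false. So $\deg c=2$, and $\Gamma_v$ is the single point $\iota(\nu_2-v)$. Here $\iota$ is the involution of the completed curve $\bar E$ defined by $c$.

If $B'=0$, then $\deg\tilde c=1$, so $E$ is rational. Then $f(x)\sigma(x-\nu_2)$ is, up to an exponential, a function on $G$ without zeros or poles. By (G2) this is family 4.

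If $B'\ne0$, it is a coset of the period group of $\tilde c$. That group preserves the one-point set $\Gamma_v$, so $B'$ is a single point $\nu_1\ne\nu_2$ of $E$. Thus $\deg\tilde c=2$, and its involution is $\iota\tau$, where $\tau$ is translation by $\nu_2-\nu_1$.

It follows that $\iota\tau\iota=\tau^{-1}$. So $\iota$ preserves the fixed set $\bar E\setminus E$ of $\tau$, and is an involution of $E$. It is not a translation, since $c$ has no periods on $E$. Hence $\iota(x)=x_0-x$, and $c$ is a Möbius function of $\wp(x-x_0/2)$. The same holds for $\tilde c$, with a different $x_0$. Since $\Gamma$ is common to $N$ and $D$, identity (4) gives family 3. ∎

## 7. The equation (L)

Put $f=\phi_1$, $a=\phi_2$, $b=\phi_3$, $p=\phi_4'$ and $q=\phi_5'$. A function $\phi_6$ satisfying (L) exists exactly when $\partial$ kills the right side, that is, when
$$f(x+y)\big(p(x)+q(y)\big)=N,\qquad N:=\partial^2\big(a(x)b(y)\big)=a''b-2a'b'+ab''.\tag{5}$$
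Then $\phi_4,\phi_5$ are arbitrary primitives of $p,q$, and (L) defines $\phi_6$.

We use the following symmetries of (5):

- shifts of $x$ and $y$, and a common dilation;
- the interchange $(a,p)\leftrightarrow(b,q)$;
- multiplication of $a,b,f$ by nonzero constants;
- multiplication of $a,b,f$ by the same exponential function.

If $N\ne0$, the triple $(a,b,f)$ determines $p$ and $q$ up to $(p+C,q-C)$. Angle brackets denote linear spans.

**Theorem 4 (full statement).** We have $N=0$ exactly when $ab=0$ or, up to symmetry, $b=1$ and $a$ is affine. In this degenerate case (5) says that $f=0$ or that $p=-q$ is constant. Up to symmetry, the solutions with $N\ne0$ are the triples with $N\neq0$ in the following list.

1. $a=b=f=\sigma(x-\nu)/\sigma(x)$, or $a=b=f=1/\sigma$ with $\sigma$ degenerate.
2. $b=f=1$, and $a$ is arbitrary.
3. $b$ is an exponential polynomial of order 2, $a=\ell(x)/w(-x)$ and $f=w'(0)b-w(0)b'$. Here $\ell$ is affine and $0\ne w\in\langle b,b'\rangle$.
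4. $a=1/x$, and $b=f$ is a quadratic polynomial.
5. $a$, $b$ and $1/f$ are polynomials whose degrees have sum at most 3.
6. $a,b\in\langle1,e^x\rangle$ and $1/f\in\langle1,e^{-x}\rangle$.
7. $a\in\langle1,x,e^x\rangle$, $b=1$ and $1/f\in\langle1,e^{-x}\rangle$.
8. $a\in\langle1,e^x\rangle$, $b\in\langle1,e^x,xe^x\rangle$ and $f=1$.

*Proof.* Put $s=x+y$. At fixed $s$, the operator $\partial$ is $d/dx$.

Family 1 solves (5): apply $\partial$ to the classical identity [BB, §3]
$$f(x)f'(y)-f'(x)f(y)=Cf(s)\big(\wp(x)-\wp(y)\big).$$
In families 2–4, $a(x)b(s-x)$ equals $f(s)$ times a function of $x$, plus a function affine in $x$. Families 5–8 are checked by substitution.

If $N=0$ and $ab\ne0$, apply $\partial_x\partial_y$ to $N/(ab)$. This gives $(a'/a)'(b'/b)'=0$, and the first assertion follows. From now on $N\ne0$.

Integrating (5) twice near a general point gives
$$a(x)b(y)/f(s)=\hat p(x)+\hat q(y)+h_1(s)x+h_0(s),\qquad \hat p''=p,\quad \hat q''=q.\tag{6}$$

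**Case I: $p$ or $q$ is constant.** We may take $q=\hat q=0$. By (6) and Levi-Civita's theorem, $b$ is an exponential polynomial whose translates span a space $V$ of dimension at most 3. The linear map $w\mapsto(a(x)w(-x))''$ has rank 1 on $V$.

If $\dim V=1$, we get family 2. If $\dim V=2$, a nonzero element $w$ of the kernel gives family 3.

If $\dim V=3$, the kernel contains $w=1/a(-x)$ and $xw$. Since $xw$ has order at most 3, $w$ is an exponential times a polynomial of degree at most 1. Remove the exponential by a symmetry. Degree 1 gives family 4, and degree 0 gives family 5 or 7.

**Case II: $p$ and $q$ are nonconstant.** Theorem 1 gives $f\in\mathcal Q$. Differentiating (6) in $x$ at fixed $y$ shows that
$$b(s-x)\big[a'(x)/f(s)+a(x)(1/f)'(s)\big]$$
is a kernel in $(x,s)$. The bracket is nonzero, since otherwise $p+q=\partial^2(ab/f)$ would depend only on $y$. So $b\in\mathcal Q$. Likewise $a\in\mathcal Q$, and then $p,q\in\mathcal Q$.

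Thus (5) is an identity on $G\times G$ for some $(G,\gamma)$. By density, the vector field $d/dx$ is tangent to no prime divisor of $G$. So differentiation raises each pole order by exactly one.

If $a$ has no pole on $G$, then by (5) neither has $p$. The same holds for $b$ and $q$. If $a$ has a pole along $Y$, then $a''b$ is the dominant term of $N$ along $Y\times G$, and (5) gives
$$f(u+v)=C(u)\,b(v),\qquad C(u)\ne0,\quad\text{for general }u\in Y.\tag{7}$$

**II.1: both $a$ and $b$ have poles on $G$.** By (7), the nonzero divisor of $f$ is invariant under differences of general points of $Y$. So it is pulled back from a one-dimensional quotient of $G$. So are its translates, the divisors of $a$ and $b$. Since $\mathbb C$ maps onto that quotient, $a$ and $b$ have poles in $\mathbb C$.

Shift both poles to $0$. Comparing dominant terms at $x=0$ and at $y=0$ gives $a=b=f$, after scaling. We may then take $p=q=\phi'$. The expression
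$$\partial\big(f(x)f(y)\big)-f(s)\big(\phi(x)-\phi(y)\big)$$
is antisymmetric and killed by $\partial$, so it is zero. This is a law of ranks at most 2 whose denominator vanishes on the diagonal. Since $f$ has a pole at $0$, Theorem 3 gives family 1.

**II.2: exactly one of them, say $a$, has a pole on $G$.** We show this is impossible. By (7) and (G2), the functions $b,f,q$ are exponential polynomials.

If $f$ has no zero in $\mathbb C$, then $f=Ce^{\lambda x}$. Then (7) gives $b=C'e^{\lambda x}$, and $q$ is constant. So $f(s_0)=0$ for some $s_0$, and by (5) the function $\ell(x)=a(x)b(s_0-x)$ is affine.

For general $s_1,s_2$ put
$$w(x)=\frac{b(s_1-x)}{f(s_1)}-\frac{b(s_2-x)}{f(s_2)},\qquad h=aw.$$
Then $h''=q(s_1-x)-q(s_2-x)$, so $h$ is an exponential polynomial. It satisfies $h(x)b(s_0-x)=\ell(x)w(x)$. Order the exponents lexicographically in $\mathbb C$. Comparing the largest and the smallest exponents shows that $h$ is a polynomial, and comparing degrees gives $\deg h\le1$. So $h''=0$ and $q$ is constant, a contradiction.

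**II.3: neither has a pole on $G$.** Now $a,b,p,q$ are exponential polynomials. Write $a=\sum a_\lambda(x)e^{\lambda x}$, and similarly for the others. Let $N_\nu$ be the part of $N$ with exponentials $e^{\lambda x+\mu y}$ such that $\lambda-\mu=\nu$. Comparing exponents in $x$ at fixed $s$ gives
$$N_\nu/f(s)=p_\nu(x)e^{\nu x}+q_{-\nu}(y)e^{-\nu y}.\tag{8}$$

*First suppose that $a$ and $b$ have one and the same exponent.* We may take them to be polynomials, of degrees $k$ and $l$. Then $p,q$ are polynomials by (8). The top form of $N$ is proportional to
$$T_{kl}=k(k-1)x^{k-2}y^l-2kl\,x^{k-1}y^{l-1}+l(l-1)x^ky^{l-2}.$$
This does not vanish on $y=-x$, so $N$ has no factor $s-s_0$. Hence $1/f=(p+q)/N$ is a polynomial in $s$, say of degree $i$. Moreover
$$(x+y)^iT_{kl}=\alpha x^j+\beta y^j,\qquad j=k+l+i-2.$$
The right side is not divisible by $(x+y)^2$, so $i\le1$. Suppose $j\ge2$.

- If $kl=0$, then $i=0$ makes $p$ or $q$ constant, while $i=1$ produces a mixed monomial.
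- If $kl\neq0$ and $i=0$, the middle term forces, say, $l=1$. Then $k\ge3$, and the first term is mixed.
- If $kl\ne0$ and $i=1$, then $T_{kl}$ is proportional to $x^{j-1}-x^{j-2}y+\cdots$, so $k,l\le2$. But $T_{21}=2y-4x$, $T_{12}=2x-4y$ and $T_{22}=2y^2-8xy+2x^2$.

Each case is impossible. So $j\le1$, which is family 5.

*Otherwise choose exponents $\lambda$ of $a$ and $\mu$ of $b$ with $|\lambda-\mu|>0$ maximal.* No other pair has the same difference: if $(\lambda+t,\mu+t)$ were one, then one of the differences $\lambda-\mu\pm t$ would be longer. Normalize to $\lambda=1$ and $\mu=0$. Then (8) gives
$$1/f(s)=\frac{p_1(x)+q_{-1}(y)e^{-s}}{T},\qquad T=(\partial+1)^2\big(a_1(x)b_0(y)\big).$$
Applying $\partial$ shows that $p_1/T$ and $q_{-1}/T$ are rational functions of $s$. The top form of $T$ is a monomial, so $T$ has no factor $s-s_0$. Neither has a nonzero polynomial in $x$ alone or in $y$ alone. So these two quotients are constants $C_0,C_1$, and $1/f=C_0+C_1e^{-s}$.

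If $C_0C_1=0$, renormalize to $f=1$. Applying $\partial_x\partial_y$ to (5) gives $\partial^2(a'b')=0$. Here $a'b'\ne0$, since $p$ and $q$ are nonconstant. The first assertion of the theorem, applied to $a'$ and $b'$, gives family 8 or 5.

If $C_0C_1\ne0$, then $T$ depends only on $x$ and only on $y$. So $a_1$ and $b_0$ are constants.

Whenever $N_\nu\ne0$, the product $(C_0+C_1e^{-s})N_\nu$ has two exponent pairs differing by a nonzero integer multiple of $(1,1)$. By (8), $\nu$ is then a nonzero integer, and $\nu=\pm1$ by maximality. Equation (8) now shows that the only possible exponent pairs of $N$ are $(1,0)$ and $(0,1)$. Every pair of distinct exponents of $a$ and $b$ occurs in $N$. So all the exponents of $a$ and $b$ lie in $\{0,1\}$.

If $a_0b_1\ne0$, then (8) with $\nu=-1$ shows in the same way that $a_0$ and $b_1$ are constants. This is family 6. If one of $a_0,b_1$ vanishes, then $N_0=0$ makes the other affine. Up to symmetry, this is family 7. ∎
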